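\documentclass{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=(\arabic*)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}~}
\newcommand{\proofstep}[1]{\medskip\noindent\emph{#1}~}

\title{Fair Allocation of Public Bads on Every Instance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cookson, Ebadian, Peters, and Shah showed that zero-respecting Lindahl equilibria are a fair way to choose a lottery over public bads, provided the instance is \emph{axes-cutting}: each agent must be able to bear the whole harm alone. On other instances these equilibria can be unfair, or can fail to exist.

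We remove this hypothesis by letting a Talmud-type bankruptcy rule set the agents' earning requirements. The resulting equilibria exist on every instance, can be approximated in polynomial time, and are exactly the zero-respecting Lindahl equilibria on axes-cutting instances. They lie in a new core, which is therefore never empty, and which specializes to the classical cores for private bads and for private goods. They satisfy strong individual fair share whenever any lottery does, and in general give the best individual guarantee that this core allows. A variant with the same guarantee lies in the completion core on every instance. This answers both open questions of Cookson et al. We also prove that the two cores cannot always be satisfied together, and that the participation axiom has to be given up.
\end{abstract}

\section{Introduction}\label{sec:intro}

An airport must route its night flights over somebody's home. It can rotate between routes, but each route disturbs several neighborhoods at once, and to different degrees. This is a problem of allocating \emph{public bads}: we choose a lottery over alternatives, each of which imposes a cost on each of $n$ agents.

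\citet{CEPS26} recently developed a theory of fairness for this problem. Their main positive result concerns \emph{axes-cutting} instances, where for each agent some alternative harms her and nobody else. There, zero-respecting Lindahl equilibria exist, lie in both the \emph{bounded-externality (BE) core} and the \emph{completion core}, and give each agent at most a $1/n$ fraction of her worst cost. The last property is called \emph{strong individual fair share} (sIFS).

The hypothesis covers the division of private chores. However, it fails as soon as two agents are always harmed together, as two neighbors under one flight path are. For such instances, \citet{CEPS26} propose a second rule, Flipped-MNW. It always lies in the completion core, but it violates sIFS and the classical core even for private chores. One could switch between the two rules according to the instance, but there are instances where sIFS is attainable and \emph{both} rules miss it by a factor of at least $n/2$ (Example~\ref{ex:both-fail}). Their paper closes with two questions, which we paraphrase.

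\begin{quote}
\emph{Does some natural rule keep the guarantees of Lindahl equilibrium on axes-cutting instances, while satisfying the completion core, or at least individual fair share, everywhere? Is there one notion of the core that is meaningful on all instances and is not too weak on the special ones?}
\end{quote}

\subsection{Our Results \& Techniques}

We answer both questions positively. Section~\ref{sec:review} reviews the model and the results we use.

In Section~\ref{sec:core}, we define the \emph{burden core}. A deviating coalition must share control of the decision with those outsiders whom it harms with probability more than $1/n$, and with nobody else. This single definition gives exactly the classical core for private bads and for private goods. On every instance, it implies individual fair share and the weak completion core (in which every deviator must gain strictly).

In Section~\ref{sec:talmud}, we introduce \emph{Talmudic Lindahl equilibria} and prove our main result, Theorem~\ref{thm:main}. These equilibria exist on every instance, lie in the burden core, and coincide with zero-respecting Lindahl equilibria on axes-cutting instances. They also adapt to how hard the instance is. Rescale each agent's costs to range from $0$ to $1$. If some lottery gives everyone a cost of at most $1/k$, for a real number $k\in[2,n]$, then every equilibrium gives everyone a cost of at most
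\[
1-\frac{k-1}{n}.
\]
For $k=n$, this says that sIFS holds whenever it is feasible. The idea is to treat the highest payment an agent could be offered as her \emph{claim} on the total payment, and to divide that total by a bankruptcy rule. On axes-cutting instances all claims are large, and the division is equal.

In Section~\ref{sec:limits}, we study what else can be achieved. The guarantee above is optimal over its whole range. The burden core can be disjoint from the completion core, because the latter lets indifferent agents join a deviation. We therefore give a variant of our rule that lies in the completion core on every instance, keeps the optimal guarantee, and still agrees with Lindahl equilibrium on axes-cutting instances (Theorem~\ref{thm:guarded}). We also show that no rule that selects from the BE core on axes-cutting instances can inherit the participation property of Flipped-MNW.

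In Section~\ref{sec:computation}, we give a fully polynomial-time approximation scheme for our equilibria. The corresponding algorithm of \citet{CEPS26} requires the instance to be axes-cutting.

\subsection{Related Work}

\myparagraph{Public and private bads.}
The closest work is that of \citet{CEPS26}, whose model and fairness notions we use. They build on the Lindahl equilibrium for bads of \citet{TZ26}, and on \citet{MV05}, who introduced the axes-cutting condition. Obtaining an equilibrium by \emph{maximizing} a product of costs is an idea of \citet{MV05} and \citet{BMSY17}; half of our existence proof is a capped version of it. \citet{TXZ26} study public chores with production and fixed income weights, and find that equilibria can fail to exist there too. For private chores, approximate equilibria are computable in polynomial time \citep{BCM22,CKMN24}, while computing exact ones is CLS-complete \citep{LMTYZ26,KMN26}.

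\myparagraph{Public goods.}
Lindahl equilibria for public goods lie in the core \citep{Fol70}, and maximize Nash welfare under linear utilities \citep{FGM16}. The other half of our existence proof maximizes Nash welfare with capped utilities, as is done for Fisher markets with utility limits \citep{BGHM19}. \citet{GP20} define a permissive notion of Lindahl equilibrium over lotteries that always exists. It contains the Nash bargaining solution, which here is Flipped-MNW, so it does not guarantee sIFS for chores. The weak completion core is close to the weak core fair share of \citet{BGSS24}, and \citet{TWZ20} bound the worst-case loss in egalitarian welfare caused by fair share axioms.

\myparagraph{Bankruptcy and bargaining.}
Our earning requirements come from the TAL-family of bankruptcy rules of \citet{MTV06}, which generalizes the Talmud rule \citep{AM85}. Applying a transferable-utility solution along a supporting hyperplane is the $\lambda$-transfer method of \citet{Sha69}. What is new here is the choice of the TAL rule with parameter $1/n$, and the fairness guarantees that follow from this choice.

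\section{Review: Allocation of Public Bads}\label{sec:review}

\myparagraph{Model.}
An instance consists of a set $N$ of $n\ge2$ agents, a finite set $A$ of alternatives, and a non-constant cost function $c_i:A\to\R_{\ge0}$ for each agent. A lottery $x\in\Delta(A)$ has costs $c_i(x)=\sum_a x(a)c_i(a)$, and we write $c(x)=(c_i(x))_{i\in N}$. Vector inequalities are coordinatewise. A lottery $x$ is \emph{Pareto optimal} if no lottery $y$ has $c(y)\le c(x)$ and $c(y)\ne c(x)$. The instance is \emph{axes-cutting} if for each $i$ there is an alternative $a_i$ with $c_i(a_i)>0$ and $c_j(a_i)=0$ for all $j\neq i$.

\myparagraph{Normalization.}
Except in the proof of Theorem~\ref{thm:participation}, we apply a positive affine map to each cost function so that
\[
\min_{a}c_i(a)=0\qquad\text{and}\qquad\max_a c_i(a)=1 .
\]
This does not affect Pareto optimality, fair shares, or the completion core. On axes-cutting instances it is only a rescaling, so there it does not affect Lindahl allocations or the BE core either. If some alternative is best for everyone, our rules return the lotteries with $c(x)=0$, and all guarantees hold trivially. We therefore assume that $c(a)\ne0$ for all $a$. The \emph{egalitarian cost} of the instance, as in the solution of \citet{KS75}, is
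\[
\kappa=\min_{x\in\Delta(A)}\max_{i\in N}c_i(x).
\]
We have $0<\kappa\le1-1/n$, where the upper bound comes from choosing each agent's favorite with probability $1/n$.

\myparagraph{Fairness notions.}
A lottery $x$ satisfies \emph{individual fair share} (IFS) if $c_i(x)\le1-1/n$ for all $i$, and \emph{sIFS} if $c_i(x)\le1/n$ for all $i$. Thus sIFS is feasible exactly when $\kappa\le1/n$. This is the case on axes-cutting instances, by mixing $a_1,\dots,a_n$ uniformly. Throughout, a coalition $S\subseteq N$ is nonempty and $s=|S|$.

\begin{definition}[Completion Core and BE Core, \citealp{CEPS26}]
A lottery $x$ is in the \emph{completion core} if there are no coalition $S$ and lottery $y$ with
\begin{equation}\label{eq:completion}
\frac sn\,c_i(y)+\frac{n-s}{n}\le c_i(x)\qquad\text{for all }i\in S,
\end{equation}
with at least one strict inequality. It is in the \emph{BE core} if there are no $S$, $y$, and $\alpha\ge0$ such that $c_j(y)\le\alpha c_j(x)$ for all $j\notin S$, and $c_i(y)\le\frac{n-(n-s)\alpha}{s}c_i(x)$ for all $i\in S$, strictly for some $i\in S$.
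\end{definition}

Both cores imply Pareto optimality, by taking $S=N$. We say that $x$ is in the \emph{weak completion core} if no $S$ and $y$ make every inequality in \eqref{eq:completion} strict. Singleton coalitions show that this already implies IFS.

\myparagraph{Private items.}
A problem of dividing private bads is a public bads instance whose alternatives are the assignments of items to agents. The same is true of private goods, with $c_i(a)$ the fraction of $i$'s total value that she does not receive. We assume that all item costs and values are positive. An allocation $x$ is in the \emph{core for private bads} if no coalition $S$ has an allocation $y$ of all items among its members with $\frac sn c_i(y)\le c_i(x)$ for all $i\in S$, with one inequality strict. The \emph{core for private goods} is defined in the same way, using $\frac sn(1-c_i(y))\ge1-c_i(x)$.

\myparagraph{Known rules.}
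In a Lindahl equilibrium for bads, agent $i$ is paid $p_i(a)$ per unit of alternative $a$, and must earn $1/n$ at least cost. Every alternative pays at least $1$ in total, and the chosen ones pay exactly $1$. The equilibrium is \emph{zero-respecting} if $p_i(a)=0$ whenever $c_i(a)=0$. We only need the characterization in part~(1) below. \emph{Flipped-MNW} returns the lotteries that maximize $\prod_i(1-c_i(x))$.

\begin{theorem}[\citealp{CEPS26}, Theorems 4.9--4.11, 4.21, and 5.7]\label{thm:known}
The following hold.
\begin{enumerate}
\item A lottery $x$ is a zero-respecting Lindahl allocation if and only if $c_i(x)>0$ for all $i$ and
\begin{equation}\label{eq:pf}
\frac1n\sum_{i\in N}\frac{c_i(a)}{c_i(x)}\ge1\qquad\text{for all }a\in A.
\end{equation}
\item Such lotteries lie in the BE core. For private bads, they correspond exactly to the competitive equilibria from equal incomes (CEEI).
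\item Every Pareto optimal lottery that satisfies sIFS is in the completion core.
\item Every Flipped-MNW lottery is in the completion core.
\end{enumerate}
\end{theorem}

\begin{example}[Both Known Rules Can Be Far from sIFS]\label{ex:both-fail}
Let $n\ge3$, and consider the following costs.
\begin{center}
\begin{tabular}{lcccc}
\toprule
& $a$ & $b$ & $d$ & $e$\\
\midrule
Agent $1$ & $1/2$ & $1/n$ & $0$ & $1$\\
Agents $2,\dots,n$ & $0$ & $1/n$ & $1$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
Alternative $b$ satisfies sIFS. Flipped-MNW chooses $a$: the sum $\sum_i\frac{1-c_i(\cdot)}{1-c_i(a)}$ equals $n-1/n$, $2$, and $0$ at $b$, $d$, and $e$, and these values are all below $n$. So agent $1$ has cost $1/2$. For a zero-respecting Lindahl allocation $x$, condition \eqref{eq:pf} at $a$ gives $c_1(x)\le1/(2n)$. Every alternative has $(n-1)c_1+c_2\ge1$, so all other agents have cost above $1/2$.\qed
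\end{example}

\section{A Core for All Instances}\label{sec:core}

The completion core is weak for chores because it treats every outsider as an opponent, however considerate the coalition's proposal is. We count only the outsiders who are asked to take more than their turn. Say that an alternative $a$ \emph{harms} agent $j$ if $c_j(a)>0$, and that a lottery \emph{overburdens} $j$ if it harms her with probability more than $1/n$.

\begin{definition}[Burden Core]
For a coalition $S$ and a lottery $y$, let $h$ be the number of agents outside $S$ whom $y$ overburdens. The pair $(S,y)$ \emph{blocks} a vector $z\in\R^N$ if
\begin{equation}\label{eq:block}
\frac{s}{s+h}\,c_i(y)+\frac{h}{s+h}<z_i\qquad\text{for all }i\in S.
\end{equation}
A lottery $x$ is in the \emph{burden core} if it is Pareto optimal and no pair blocks $c(x)$.
\end{definition}

In words, the $s$ deviators and the $h$ overburdened outsiders each control an equal share of the probability. The deviators spend their shares on $y$, and assume the worst about the rest.

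\citet{CEPS26} ask that a core for public bads imply IFS in general, and the classical core for private bads. Each of their two notions meets only one of these requirements. The burden core meets both.

\begin{theorem}\label{thm:core}
The burden core has the following properties.
\begin{enumerate}
\item On every instance, it is contained in the weak completion core, and so implies IFS.
\item For private bads, it equals the core for private bads.
\item For private goods, it equals the core for private goods.
\end{enumerate}
\end{theorem}
\begin{proof}
\proofstep{(1).} The left side of \eqref{eq:block} is nondecreasing in $h$, and $h\le n-s$.

\proofstep{(2).} Let $x$ be in the core for private bads. The grand coalition shows that $x$ is Pareto optimal, and singletons show that $c_i(x)\le1/n$ for all $i$. Suppose $(S,y)$ blocks $c(x)$. Then $h=0$, since otherwise $h/(s+h)\ge1/n$. By the union bound, with probability at least $s/n$ the lottery $y$ harms no outsider, and so assigns all items to $S$. Conditioning on this event gives an allocation $y'$ among $S$ with $\frac snc_i(y')\le c_i(y)<c_i(x)$ for all $i\in S$, a contradiction.

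Conversely, suppose $S$ and $y$ witness that $x$ is not in the core for private bads. Members with $c_i(x)=0$ hold nothing in $y$. Removing them lowers $s/n$, and so preserves the violation. Now move a small fraction of every remaining bundle to a member whose inequality is strict. This makes all inequalities strict. Let $a_j$ assign all items to $j$. The lottery $\frac sny+\frac1n\sum_{j\notin S}a_j$ overburdens no outsider, and costs each member $\frac snc_i(y)<c_i(x)$. So $c(x)$ is blocked.

\proofstep{(3).} Write $u_i=1-c_i$, so that \eqref{eq:block} for $z=c(x)$ reads $\frac{s}{s+h}u_i(y)>u_i(x)$. Let $x$ be in the core for private goods, and hence Pareto optimal, and suppose $(S,y)$ blocks $c(x)$. If $h=n-s$, put $y'=y$. Otherwise, some outsider receives all goods with probability at least $1-1/n$. Let $y'$ be $y$ conditioned on the complementary event, so that $u_i(y)\le u_i(y')/n$ for $i\in S$. In both cases $\frac snu_i(y')>u_i(x)$ for all $i\in S$. Reassigning the outsiders' goods to $S$ gives a violation of the core for private goods, a contradiction.

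Conversely, a violation of the core for private goods can be made strict for all members, by passing a little of a strict gainer's bundle to each of the others. By (1), $x$ is then not in the burden core.
\end{proof}

\section{Talmudic Lindahl Equilibria}\label{sec:talmud}

We pay agents in proportion to their costs, so $p_i(a)=\beta_ic_i(a)$. Every alternative pays at least $1$ in total exactly when $\beta$ lies in the nonempty polyhedron
\[
P=\{\beta\in\R^N_{\ge0}:\beta\cdot c(a)\ge1\text{ for all }a\in A\}.
\]
We call $\beta_i=\max_ap_i(a)$ the \emph{stake} of agent $i$, and write $B=\sum_i\beta_i$. Evaluating $\beta\cdot c\ge1$ at a favorite alternative of $i$, and at a lottery attaining $\kappa$, shows that every $\beta\in P$ satisfies
\begin{equation}\label{eq:stakes}
B-\beta_i\ge1\quad\text{for all }i,\qquad\text{and}\qquad B\ge1/\kappa>1 .
\end{equation}

Lindahl equilibrium asks everyone to earn $1/n$. An agent with a small stake can only do this by accepting a large cost. We instead divide the total payment of $1$ into \emph{quotas}, using the TAL rule of \citet{MTV06} with claims $\beta$ and parameter $1/n$.

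\begin{definition}[Quotas and Target Costs]
For $\beta\in P$, the \emph{quota} of agent $i$ is
\[
q_i=\begin{cases}
\min\{\beta_i/n,\;K\}&\text{if }B\ge n,\\
\max\{\beta_i/n,\;\beta_i-\tau\}&\text{if }B<n,
\end{cases}
\]
where $K$ or $\tau$ is the least positive number for which $\sum_iq_i=1$. Her \emph{target cost} is $w_i(\beta)=q_i/\beta_i$ if $\beta_i>0$, and $w_i(\beta)=1/n$ if $\beta_i=0$.
\end{definition}

The numbers $K$ and $\tau$ exist by continuity: the sum of the quotas runs from $0$ to $B/n\ge1$ in the first case, and from $B>1$ to $B/n<1$ in the second. The rule starts from the benchmark in which everyone has cost $1/n$. If this earns more than is needed, the highest earners are relieved. If it earns too little, the agents with the largest stakes make up the difference.

Writing $w=w(\beta)$, we record four immediate properties. The second uses $K\ge1/n$, which holds because $1=\sum_i q_i\le nK$.
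\begin{enumerate}[label=(Q\arabic*)]
\item $\beta\cdot w=1$.
\item $\beta_iw_i\ge\min\{\beta_i,1\}/n$ for all $i$.
\item If $B\ge n$, then $1/w_i=\max\{n,\beta_i/K\}$ for all $i$. In particular, $0<w_i\le1/n$.
\item If $B<n$, then $w_i\ge1/n$ and $\beta_i(1-w_i)\le\tau$ for all $i$, and $\beta_i(1-w_i)=\tau$ whenever $w_i>1/n$.
\end{enumerate}

\begin{definition}[Talmudic Lindahl Equilibrium]
A pair $(x,\beta)$ is a \emph{Talmudic Lindahl equilibrium} if $\beta\in P$, the lottery $x$ is Pareto optimal, and $c(x)\le w(\beta)$. We then call $x$ a \emph{Talmudic Lindahl allocation}.
\end{definition}

To see that this is a market equilibrium, note that $1\le\beta\cdot c(x)\le\beta\cdot w=1$, so equality holds throughout. Hence every alternative in the support of $x$ pays exactly $1$, and every agent earns exactly her quota. An agent with a positive stake cannot earn her quota at a lower cost, because her payments are proportional to her costs. An agent with stake $0$ is outside the market, and is guaranteed a cost of at most $1/n$.

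Our individual guarantee is the continuous function
\[
\gamma_n(\kappa)=\begin{cases}
1/n&\text{if }\kappa\le1/n,\\[2pt]
1-\dfrac{1/\kappa-1}{n}&\text{if }1/n\le\kappa\le1/2,\\[6pt]
1-1/n&\text{if }\kappa\ge1/2,
\end{cases}
\]
which interpolates between sIFS and IFS.

\begin{theorem}\label{thm:main}
For every public bads instance, the following hold.
\begin{enumerate}
\item A Talmudic Lindahl allocation exists.
\item Every such allocation is in the burden core. In particular, the burden core is never empty.
\item Every such allocation $x$ has $c_i(x)\le\gamma_n(\kappa)$ for all $i$. In particular, if any lottery satisfies sIFS, then $x$ satisfies sIFS and is in the completion core.
\item If the instance is axes-cutting, the Talmudic Lindahl allocations are exactly the zero-respecting Lindahl allocations. They then lie in the BE core, and for private bads they are the CEEI allocations.
\end{enumerate}
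\end{theorem}

We prove part~(1) in Section~\ref{sec:existence}, parts~(2) and~(3) in Section~\ref{sec:fairness}, and part~(4) in Section~\ref{sec:axes}.

\subsection{Existence}\label{sec:existence}

It suffices to find $\beta\in P$ and a lottery $x$ with $c(x)\le w(\beta)$, since we can then replace $x$ by a Pareto optimal lottery that is at least as good for everyone. We will use the dual linear programs
\begin{equation}\label{eq:lp}
\rho(v)=\min_{\beta\in P}\beta\cdot v=\max\Big\{\sum_ax(a):x\in\R^A_{\ge0},\ \sum_ax(a)c(a)\le v\Big\}
\end{equation}
for $v\in\R^N_{>0}$. The minimum is attained at a vertex of $P$, and rescaling a maximizer gives a lottery with costs at most $v/\rho(v)$.

\begin{lemma}[Target Costs Maximize a Capped Product]\label{lem:product}
Let $\beta\in P$ have $B\ge n$, and let $w=w(\beta)$. If $v\in(0,1/n]^N$ and $\beta\cdot v\le1$, then $\sum_iv_i/w_i\le n$. Hence $\prod_iv_i\le\prod_iw_i$, with equality only if $v=w$.
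\end{lemma}
\begin{proof}
By (Q3), we can write $1/w_i=\beta_i/K+\nu_i$, where $\nu_i\ge0$, and $\nu_i>0$ only if $w_i=1/n$. By (Q1),
\[
\sum_i\frac{v_i-w_i}{w_i}=\frac{\beta\cdot v-1}{K}+\sum_i\nu_i(v_i-w_i)\le0 .
\]
The last claim follows from the AM--GM inequality.
\end{proof}

\begin{lemma}\label{lem:exist-low}
If $\kappa\le1/n$, a Talmudic Lindahl equilibrium exists.
\end{lemma}
\begin{proof}
By \eqref{eq:stakes}, every point of $P$ has $B\ge n$. Among the finitely many vertices of $P$, choose $\beta^\circ$ to maximize $\prod_iw_i(\beta^\circ)$, and put $v=w(\beta^\circ)$. Let $\beta$ be a vertex attaining $\rho(v)$. Then $\beta\cdot v\le\beta^\circ\cdot v=1$, so Lemma~\ref{lem:product} gives $\prod_iv_i\le\prod_iw_i(\beta)$. Equality holds by the choice of $\beta^\circ$, and therefore $v=w(\beta)$. Now $\rho(v)=\beta\cdot w(\beta)=1$, so \eqref{eq:lp} gives a lottery $x$ with $c(x)\le w(\beta)$.
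\end{proof}

\begin{lemma}\label{lem:exist-high}
If $\kappa>1/n$, a Talmudic Lindahl equilibrium exists. Specifically, if $(x,v)$ solves
\begin{equation}\label{eq:capped}
\max\ \sum_i\log v_i\quad\text{subject to}\quad x\in\Delta(A),\quad v_i\le1-c_i(x),\quad v_i\le1-\frac1n\quad(i\in N),
\end{equation}
then there is $\beta\in P$ with $w_i(\beta)=1-v_i\ge c_i(x)$ for all $i$.
\end{lemma}
\begin{proof}
Since $\kappa<1$, the program has a feasible point with all $v_i>0$, and the maximum is attained by compactness. The constraints are linear, so there are KKT multipliers $\lambda_i,\nu_i\ge0$ for the two upper bounds on $v_i$. They satisfy complementary slackness and $1/v_i=\lambda_i+\nu_i$, and $x$ minimizes $\lambda\cdot c$ over $\Delta(A)$.

As $\kappa>1/n$, some agent $j$ has $c_j(x)>1/n$. Then $v_j<1-1/n$, so $\nu_j=0$ and $\lambda_j>0$. Hence $\lambda\cdot c(x)>0$. Put $\tau=1/(\lambda\cdot c(x))$ and $\beta=\tau\lambda$, so that $\beta\in P$. By complementary slackness,
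\[
\sum_i\beta_i(1-v_i)=\beta\cdot c(x)=1 .
\]
Every $1-v_i$ is at least $1/n$, and strictly so for $j$, which shows that $B<n$.

For each $i$ we have $v_i\le1-1/n$ and $\beta_iv_i\le\tau$. The first inequality is tight if $\nu_i>0$, and the second is tight if $\nu_i=0$. Thus $\beta_i(1-v_i)=\max\{\beta_i/n,\beta_i-\tau\}$. These numbers sum to $1$, so they are the quotas, and $w_i(\beta)=1-v_i$ whenever $\beta_i>0$. If $\beta_i=0$, then $\nu_i>0$, and $1-v_i=1/n=w_i(\beta)$.
\end{proof}

\subsection{Fairness}\label{sec:fairness}

The next two lemmas hold for every $\beta\in P$, whether or not it is part of an equilibrium. Since $c(x)\le w(\beta)$ in equilibrium, they imply parts~(2) and~(3) of Theorem~\ref{thm:main}. The claim about the completion core then follows from Theorem~\ref{thm:known}(3).

\begin{lemma}[Target Costs Cannot Be Blocked]\label{lem:unblocked}
For every $\beta\in P$, no pair $(S,y)$ blocks $w(\beta)$.
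\end{lemma}
\begin{proof}
Suppose that $(S,y)$ blocks $w=w(\beta)$.

\proofstep{Case 1: $h=0$.} Every alternative $a$ satisfies
\[
\sum_{i\in S}\beta_ic_i(a)+\sum_{j\notin S:\ a\text{ harms }j}\min\{\beta_j,1\}\ge1 .
\]
This is clear if $a$ harms an outsider with $\beta_j\ge1$. Otherwise it follows from $\beta\cdot c(a)\ge1$ and $c_j(a)\le1$. We average over $y$, which harms each outsider with probability at most $1/n$, and then apply (Q2) and (Q1):
\[
\sum_{i\in S}\beta_ic_i(y)\ \ge\ 1-\frac1n\sum_{j\notin S}\min\{\beta_j,1\}\ \ge\ 1-\sum_{j\notin S}\beta_jw_j\ =\ \sum_{i\in S}\beta_iw_i .
\]
The second expression is at least $s/n>0$, so some member of $S$ has a positive stake. The display therefore contradicts $c_i(y)<w_i$ for all $i\in S$.

\proofstep{Case 2: $h\ge1$.} Each $i\in S$ has $w_i>h/(s+h)\ge1/n$. By (Q3) and (Q4), we get $B<n$ and $\beta_i(1-w_i)=\tau>0$. Inequality \eqref{eq:block} rearranges to $w_i-c_i(y)>\frac hs(1-w_i)$, so
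\[
\sum_{i\in S}\beta_i\big(w_i-c_i(y)\big)>h\tau .
\]
Each of the $h$ overburdened outsiders has $\beta_j(w_j-c_j(y))\ge-\beta_j(1-w_j)\ge-\tau$. Every other outsider has $c_j(y)\le1/n\le w_j$. Summing over all agents gives $\beta\cdot c(y)<\beta\cdot w=1$, which contradicts $\beta\in P$.
\end{proof}

\begin{lemma}[Target Costs Are Small]\label{lem:share}
For every $\beta\in P$ and $i\in N$, we have $w_i(\beta)\le\gamma_n(\kappa)$.
\end{lemma}
\begin{proof}
Since $\gamma_n\ge1/n$, we may assume $w_i>1/n$. Then $B<n$ and $1-w_i=\tau/\beta_i$. Summing $q_j\ge\beta_j-\tau$ over all agents and using \eqref{eq:stakes} gives
\[
n\tau\ge B-1\ge\beta_i,
\]
so $1-w_i\ge1/n$. Next, $q_i=\beta_i-\tau$ and $q_j\ge\beta_j/n$ for $j\ne i$, so $1\ge\beta_i-\tau+(B-\beta_i)/n$. Rearranging, and using $n\tau\ge B-1$ again,
\[
(n-1)\beta_i\le n\tau+(n-B)\le n\tau\Big(1+\frac{n-B}{B-1}\Big)=\frac{n(n-1)\tau}{B-1}.
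\]
Hence $1-w_i\ge(B-1)/n\ge(1/\kappa-1)/n$. Since $\kappa\ge1/B>1/n$, the two bounds on $1-w_i$ give the claim.
\end{proof}

\subsection{Axes-Cutting Instances}\label{sec:axes}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
For $\beta\in P$, the constraint for $a_i$ gives $\beta_i\ge1$. Thus $B\ge n$ and $K=1/n$. All quotas equal $1/n$, and $w_i(\beta)=1/(n\beta_i)$.

If $(x,\beta)$ is a Talmudic Lindahl equilibrium, every agent earns her quota, so $c_i(x)=1/(n\beta_i)>0$. The condition $\beta\in P$ is then \eqref{eq:pf}. Conversely, suppose $x$ has positive costs and satisfies \eqref{eq:pf}, and put $\beta_i=1/(nc_i(x))$. Then $\beta\in P$ and $w(\beta)=c(x)$. Moreover, $x$ minimizes $\beta\cdot c$ and all stakes are positive, so $x$ is Pareto optimal. Parts~(1) and~(2) of Theorem~\ref{thm:known} complete the proof.
\end{proof}

\section{Limits of Fairness on General Instances}\label{sec:limits}

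\subsection{The Individual Guarantee Is Optimal}

\begin{theorem}\label{thm:tight}
For every $n\ge2$ and $\kappa\in(0,1-1/n]$, there is an instance with egalitarian cost $\kappa$ in which every lottery $x$ in the burden core has $c_1(x)\ge\gamma_n(\kappa)$. For $\kappa\ge1/n$, the same holds for the weak completion core. For $\kappa<1/n$, the instance is axes-cutting and the same holds for the BE core.
\end{theorem}
\begin{proof}
\proofstep{Case 1: $\kappa<1/n$.} Choose $\delta\in(0,1)$ with $1/\kappa=1+(n-1)/\delta$. The alternatives have cost vectors $e_1,\delta e_2,\dots,\delta e_n$, and $(1,\dots,1)$, where $e_i$ is the $i$th unit vector. All satisfy $c_1+\sum_{j\ge2}c_j/\delta\ge1$, and a mixture of the first $n$ gives everyone cost $\kappa$. So the egalitarian cost is $\kappa$. Both cores force $c_j(x)\le\delta/n$ for $j\ge2$. For the burden core, let $\{j\}$ propose the uniform lottery over the first $n$ alternatives. For the BE core, let $\{j\}$ propose $\delta e_j$ with $\alpha=0$. Hence $c_1(x)\ge1/n$.

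\proofstep{Case 2: $1/n\le\kappa\le1/2$.} The cost vectors are $(1,0,\dots,0)$, $(\kappa,\dots,\kappa)$, and $(0,1,\dots,1)$. All satisfy $c_1+(1/\kappa-1)c_2\ge1$, so the egalitarian cost is $\kappa$. Agents $2,\dots,n$ are identical and can jointly propose the first alternative, so the weak completion core forces $c_2(x)\le1/n$. Hence $c_1(x)\ge1-(1/\kappa-1)/n$.

\proofstep{Case 3: $\kappa>1/2$.} We specify the utilities $u_i=1-c_i$. Let $\mu=1/\kappa-1\in[\frac1{n-1},1)$. The alternatives have utility vectors $e_1,\dots,e_n$ and $(0,\mu,\dots,\mu)$. All satisfy $u_1+\sum_{j\ge2}u_j/((n-1)\mu)\le1$, and a mixture of the first and last gives everyone utility $\mu/(1+\mu)=1-\kappa$. So the egalitarian cost is $\kappa$. Let $x$ be in the weak completion core. By IFS, all its utilities are positive. If $x$ put probability more than $1/n$ on $e_1$, then agents $2,\dots,n$ would all gain strictly by proposing $x$ conditioned on avoiding $e_1$. Hence $c_1(x)\ge1-1/n$.
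\end{proof}

\subsection{The Completion Core}

When sIFS is infeasible, Theorem~\ref{thm:main} gives only the weak form of the completion core. No selection from the burden core can do better.

\begin{example}[The Burden Core and the Completion Core Can Be Disjoint]\label{ex:disjoint}
Take three agents, and alternatives $a_1,a_2,b$ with cost vectors $(1,0,0)$, $(0,1,0)$, and $(\frac14,\frac14,1)$. Let $x$ be in the burden core and let $z=c(x)$, so that $z_1+z_2=1-z_3/2$. Each agent can propose an alternative that spares her and harms only one other agent, so every $z_i\le1/2$.

Suppose $z_3<1/3$. Then $z_1+z_2>5/6$, and so $z_1,z_2>1/3$. The lotteries with $y(b)=1/3$ do not overburden agent $3$, and they realize every pair $(c_1,c_2)$ with sum $5/6$ and entries at least $1/12$. One of them is strictly better for both agents $1$ and $2$, so $\{1,2\}$ blocks. Hence $z_3\ge1/3$.

Since $z_1+z_2\ge3/4$, we may assume by symmetry that $z_1>1/3$. Then $S=\{1,3\}$ and $y=a_2$ satisfy \eqref{eq:completion}, strictly for agent $1$. So $x$ is not in the completion core.\qed
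\end{example}

If we give up the burden core, we can have the completion core together with the other fairness guarantees of Theorem~\ref{thm:main}.

\begin{definition}[Guarded Rule]
If $\kappa\le1/n$, the \emph{guarded rule} returns the Talmudic Lindahl allocations. Otherwise, it returns the lotteries that maximize $\prod_i(1-c_i(x))$ subject to $c_i(x)\le\gamma_n(\kappa)$ for all $i$.
\end{definition}

\begin{theorem}\label{thm:guarded}
On every instance, the guarded rule returns at least one lottery. Every lottery it returns is in the completion core and gives each agent a cost of at most $\gamma_n(\kappa)$. On axes-cutting instances, it returns exactly the zero-respecting Lindahl allocations, which lie in the BE core.
\end{theorem}
\begin{proof}
The case $\kappa\le1/n$, which includes all axes-cutting instances, is covered by Theorem~\ref{thm:main}. Let $\kappa>1/n$. If $\kappa\ge1/2$, the constraints say that $x$ satisfies IFS. By Theorem~\ref{thm:known}(4), the unconstrained maximizers meet them and lie in the completion core.

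It remains to treat $1/n<\kappa<1/2$. Write $u_i=1-c_i$, and put
\[
\theta=\frac1{n\kappa}\in(0,1),\qquad t=1-\gamma_n(\kappa)=\theta(1-\kappa)=\theta-\frac1n>0 .
\]
Let $F$ be the set of lotteries that give everyone utility at least $t$, and let $b$ be a lottery attaining $\kappa$. For any lottery $y$, the mixture $y'=(1-\theta)y+\theta b$ satisfies
\begin{equation}\label{eq:repair}
u_i(y')\ \ge\ (1-\theta)u_i(y)+t\ \ge\ \max\Big\{t,\ \Big(1-\frac1n\Big)u_i(y)\Big\}\qquad\text{for all }i,
\end{equation}
where we used $0\le u_i(y)\le1$. In particular $y'\in F$, so $F$ is nonempty and a maximizer exists. For any maximizer $x$, first-order optimality gives
\begin{equation}\label{eq:foc}
\sum_{i\in N}\frac{u_i(x')}{u_i(x)}\le n\qquad\text{for all }x'\in F.
\end{equation}

Suppose $S$ and $y$ witness that $x$ is not in the completion core. Then $\frac snu_i(y)\ge u_i(x)$ for all $i\in S$, with one inequality strict, so $\sum_{i\in S}u_i(y)/u_i(x)>n$. If every outsider has $u_j(x)>t$, then $(1-\varepsilon)x+\varepsilon y$ lies in $F$ for small $\varepsilon>0$, and it violates \eqref{eq:foc}. Otherwise some outsider $j$ has $u_j(x)=t$, and \eqref{eq:repair} gives
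\[
\sum_{i\in N}\frac{u_i(y')}{u_i(x)}\ \ge\ \Big(1-\frac1n\Big)\sum_{i\in S}\frac{u_i(y)}{u_i(x)}+\frac{u_j(y')}{t}\ >\ (n-1)+1 .
\]
This again violates \eqref{eq:foc}.
\end{proof}

The BE core cannot be required whenever it is nonempty, since it may then consist of one lottery that violates IFS \citep[Example~3.13]{CEPS26}.

\subsection{Participation}

A rule $\phi$ satisfies \emph{participation} if, whenever $I$ arises from $I'$ by removing an agent $i$, for every $x\in\phi(I')$ there is $y\in\phi(I)$ with $c_i(x)\le c_i(y)$. \citet{CEPS26} show that Flipped-MNW has this property. It cannot be combined with the guarantees of Lindahl equilibrium.

\begin{theorem}\label{thm:participation}
Let $\phi$ return at least one lottery on every instance. Suppose that on axes-cutting instances with two agents, every lottery it returns is in the BE core or in the burden core. Then $\phi$ violates participation.
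\end{theorem}
\begin{proof}
We use unnormalized costs. Let $I'$ have three agents and six alternatives, whose cost vectors are the cyclic shifts of $(1,5,2)$ and of $(0,11,2)$. Removing agent $3$ leaves the axes-cutting instance $I$ with cost vectors
\[
(1,5),\ (2,1),\ (5,2),\ (0,11),\ (2,0),\ (11,2).
\]
Its Pareto frontier consists of the segments from $(0,11)$ to $(1,5)$ and from $(1,5)$ to $(2,0)$.

Every $y\in\phi(I)$ is Pareto optimal and has $c_1(y)\le1$. For the BE core, let agent $1$ propose $(2,0)$ with $\alpha=0$. For the burden core, let her propose the uniform lottery over $(2,0)$ and $(0,11)$. So the costs of $y$ lie on the first segment, where $6c_1+c_2=11$. The other four alternatives have $6c_1+c_2>11$. Hence $y$ uses only $(0,11,2)$ and $(1,5,2)$, and $c_3(y)=2$.

Participation now forces $c_3(x)\le2$ for every $x\in\phi(I')$. The same argument applies to agents $1$ and $2$, by the cyclic symmetry of $I'$. So $x$ has total cost at most $6$, whereas every alternative has total cost at least $8$.
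\end{proof}

\section{Computation}\label{sec:computation}

Call a Pareto optimal lottery $x$ an \emph{$\varepsilon$-approximate Talmudic Lindahl allocation} if $c(x)\le(1+\varepsilon)w(\beta)$ for some $\beta\in P$. By Lemmas~\ref{lem:unblocked} and~\ref{lem:share}, no pair then blocks $c(x)/(1+\varepsilon)$, and all costs are at most $(1+\varepsilon)\gamma_n(\kappa)$.

\begin{theorem}\label{thm:fptas}
For every instance with rational costs and every $\varepsilon\in(0,1]$, an $\varepsilon$-approximate Talmudic Lindahl allocation can be computed in time polynomial in the input size and $1/\varepsilon$.
\end{theorem}

For $\kappa\le1/n$, we alternate between stakes and target costs. On axes-cutting instances, this step is the greedy Frank--Wolfe step of \citet{CKMN24} that \citet{CEPS26} use, and our analysis follows the same potential argument.

\begin{proof}
We compute $\kappa$ by linear programming. It suffices to find a lottery $x$ with $c(x)\le(1+\varepsilon)w(\beta)$, since minimizing total cost subject to $c(x')\le c(x)$ then gives a Pareto optimal one.

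\proofstep{Case 1: $\kappa\le1/n$.} Put $\eta=\varepsilon/3$ and $v^0=(\kappa,\dots,\kappa)$. In step $t\ge1$, find a vertex $\beta^t$ attaining $\rho(v^{t-1})$ in \eqref{eq:lp}, and set $v^t=w(\beta^t)$. Stop once all the ratios $r_i=v_i^{t-1}/v_i^t$ lie in $[1-\eta,1+\eta]$.

We always have $\beta^t\cdot v^{t-1}\le1$. For $t=1$, this is because $\rho(v^0)=1$ by the definition of $\kappa$. For $t>1$, it is because $\beta^{t-1}\cdot v^{t-1}=1$. So Lemma~\ref{lem:product} gives $\sum_ir_i\le n$, and the potential $\Phi(v)=\sum_i\log v_i$ satisfies
\[
\Phi(v^t)-\Phi(v^{t-1})=-\sum_i\log r_i\ \ge\ \sum_i(r_i-1-\log r_i).
\]
Each term on the right is nonnegative, and is at least $\eta^2/4$ if $|r_i-1|>\eta$. The potential starts at $n\log\kappa$ and never exceeds $n\log(1/n)$. Hence we stop within
\[
1+\frac{36\,n}{\varepsilon^2}\log\frac1{n\kappa}
\]
steps. At that point $\rho(v^{t-1})=\beta^t\cdot v^{t-1}\ge1-\eta$, so \eqref{eq:lp} gives a lottery with
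\[
c(x)\le\frac{v^{t-1}}{1-\eta}\le\frac{1+\eta}{1-\eta}\,v^t\le(1+\varepsilon)\,w(\beta^t).
\]
The number $\kappa$ and all vertices of $P$ have polynomial bit length. Each $w(\beta^t)$ is obtained from a vertex by sorting and solving a linear equation for $K$. So the total running time is polynomial.

\proofstep{Case 2: $\kappa>1/n$.} Let $(x^*,v^*)$ solve \eqref{eq:capped}, and take $\beta$ from Lemma~\ref{lem:exist-high}. By Lemma~\ref{lem:share}, $x^*$ satisfies IFS. Put $v_i(x)=\min\{1-c_i(x),1-1/n\}$. On the rational polytope of IFS lotteries we have $v_i(x)\ge1/n$, so $\Phi(v(x))$ is concave there and has a polynomially bounded Lipschitz constant. The ellipsoid method \citep{GLS88} therefore finds, in polynomial time, a lottery $x$ with
\[
\Phi(v(x))\ge\Phi(v^*)-\frac{\varepsilon^2}{2n^2}.
\]
The vectors $v$ that are feasible in \eqref{eq:capped} form a convex set, and $\Phi$ is $1$-strongly concave on $(0,1]^N$. Thus $\|v(x)-v^*\|_2\le\varepsilon/n$. Since $w_i(\beta)=1-v^*_i\ge1/n$, we conclude that
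\[
c_i(x)\le1-v_i(x)\le w_i(\beta)+\frac\varepsilon n\le(1+\varepsilon)\,w_i(\beta).\qedhere
\]
\end{proof}

For $\kappa>1/n$, the guarded rule is also given by a concave program, and the argument of Case~2 approximates its cost vector in the same way.

\section{Discussion}\label{sec:discussion}

The axes-cutting condition makes every agent's stake large enough for equal earning requirements to be fair. Once the requirements respond to the stakes, the condition is no longer needed for existence, coalitional fairness, or efficient approximation. What remains is a choice between two cores, which arises only when sIFS is infeasible, and the loss of participation.

Three questions remain open. First, the burden core treats harm as all-or-nothing, so it adds the most to the completion core when each alternative leaves many agents unharmed. Is there an always nonempty version that discounts small harms and still specializes to the core for private bads? Second, can Talmudic Lindahl equilibria be characterized axiomatically, in the style of \citet{MV05}? Third, what is the complexity of exact equilibria? The hardness results for private chores do not settle this when the alternatives are listed explicitly, since a chores instance has exponentially many of them.

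\begin{thebibliography}{99}
\small

\bibitem[Aumann and Maschler(1985)]{AM85}
R.~J. Aumann and M.~Maschler. Game theoretic analysis of a bankruptcy problem from the Talmud. \emph{Journal of Economic Theory}, 36:195--213, 1985.

\bibitem[Bei et~al.(2019)]{BGHM19}
X.~Bei, J.~Garg, M.~Hoefer, and K.~Mehlhorn. Earning and utility limits in Fisher markets. \emph{ACM Transactions on Economics and Computation}, 7(2), 2019.

\bibitem[Bogomolnaia et~al.(2017)]{BMSY17}
A.~Bogomolnaia, H.~Moulin, F.~Sandomirskiy, and E.~Yanovskaya. Competitive division of a mixed manna. \emph{Econometrica}, 85(6):1847--1871, 2017.

\bibitem[Boodaghians et~al.(2022)]{BCM22}
S.~Boodaghians, B.~R. Chaudhury, and R.~Mehta. Polynomial time algorithms to find an approximate competitive equilibrium for chores. In \emph{SODA}, 2022.

\bibitem[Brandt et~al.(2024)]{BGSS24}
F.~Brandt, M.~Greger, E.~Segal-Halevi, and W.~Suksompong. Optimal budget aggregation with star-shaped preference domains. arXiv:2402.15904, 2024.

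\bibitem[Chaudhury et~al.(2024)]{CKMN24}
B.~R. Chaudhury, C.~Kroer, R.~Mehta, and T.~Nan. Competitive equilibrium for chores: From dual Eisenberg--Gale to a fast, greedy, LP-based algorithm. In \emph{EC}, 2024.

\bibitem[Cookson et~al.(2026)]{CEPS26}
B.~Cookson, S.~Ebadian, D.~Peters, and N.~Shah. Proportional fairness for harmful decisions. arXiv:2607.26053, 2026.

\bibitem[Fain et~al.(2016)]{FGM16}
B.~Fain, A.~Goel, and K.~Munagala. The core of the participatory budgeting problem. In \emph{WINE}, 2016.

\bibitem[Foley(1970)]{Fol70}
D.~K. Foley. Lindahl's solution and the core of an economy with public goods. \emph{Econometrica}, 38(1):66--72, 1970.

\bibitem[Gr\"otschel et~al.(1988)]{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem[Gul and Pesendorfer(2020)]{GP20}
F.~Gul and W.~Pesendorfer. Lindahl equilibrium as a collective choice rule. arXiv:2008.09932, 2020.

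\bibitem[Kalai and Smorodinsky(1975)]{KS75}
E.~Kalai and M.~Smorodinsky. Other solutions to Nash's bargaining problem. \emph{Econometrica}, 43(3):513--518, 1975.

\bibitem[Kroer et~al.(2026)]{KMN26}
C.~Kroer, R.~Mehta, and T.~Nan. The complexity of computing a competitive equilibrium in Fisher markets with chores. arXiv:2611.11556, 2026.

\bibitem[Liu et~al.(2026)]{LMTYZ26}
Q.~Liu, S.~Ma, Y.~Tao, M.~Yang, and W.~Zheng. Competitive equilibrium for linear chores is CLS-complete. arXiv:2611.06589, 2026.

\bibitem[Mariotti and Villar(2005)]{MV05}
M.~Mariotti and A.~Villar. The Nash rationing problem. \emph{International Journal of Game Theory}, 33:367--377, 2005.

\bibitem[Moreno-Ternero and Villar(2006)]{MTV06}
J.~D. Moreno-Ternero and A.~Villar. The TAL-family of rules for bankruptcy problems. \emph{Social Choice and Welfare}, 27:231--249, 2006.

\bibitem[Shapley(1969)]{Sha69}
L.~S. Shapley. Utility comparison and the theory of games. In \emph{La D\'ecision}, pages 251--263. \'Editions du CNRS, 1969.

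\bibitem[Tang et~al.(2020)]{TWZ20}
Z.~Tang, C.~Wang, and M.~Zhang. Price of fairness in budget division for egalitarian social welfare. arXiv:2010.09637, 2020.

\bibitem[Tao et~al.(2026)]{TXZ26}
Y.~Tao, Y.~Xing, and W.~Zheng. Unifying Fisher market equilibria and Lindahl equilibria through joint production. arXiv:2612.50391, 2026.

\bibitem[Tao and Zheng(2026)]{TZ26}
Y.~Tao and W.~Zheng. Fisher meets Lindahl: A unified duality framework for market equilibrium. In \emph{STOC}, 2026.

\end{thebibliography}

\end{document}
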